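\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\def\M{\widetilde M}
\def\LL{\mathcal L}
\def\HH{\mathcal H}
\def\R{\mathbb R}
\def\X{\overline X}
\def\m{{\bf m}}
\def\e{\epsilon}
\def\g{\gamma}
\def\s{\sigma}
\DeclareMathOperator{\Div}{Div}

\begin{document}
\title{Singularity of stable diffusions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a closed $C^\infty$ surface of nonconstant negative curvature. We consider diffusions along the stable foliation of the geodesic flow, generated by the Laplacian of any smooth metric on $M$ plus a drift that depends smoothly on the unit vector. We prove that if such a diffusion has positive escape, then its stationary measures are singular with respect to the Liouville measure. This extends the theorem of Katok and Ledrappier for Brownian motion, and it fails for H\"older drifts. In particular, the measures $\m_\rho$, which converge to the Liouville measure by a theorem of Ledrappier and Shu, are all singular with respect to it.
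\end{abstract}
\maketitle

\section{Statement of the result}

Let $(M,g)$ be a closed connected $C^\infty$ surface of negative curvature, with fundamental group $G$ and universal cover $\M$. For $x\in\M$ and $\xi$ in the geometric boundary $\partial\M$, let $\X(x,\xi)$ be the unit vector at $x$ that points to $\xi$. This identifies $S\M$ with $\M\times\partial\M$. The sets $\M\times\{\xi\}$ project to the leaves of the \emph{stable foliation} of the geodesic flow $\Phi_t$ on $SM$. We write $\m_L$ for the normalized Liouville measure, and $b_\xi$ for the Busemann function that has gradient $-\X(\cdot,\xi)$ and vanishes at a base point $o$.

Take a second $C^\infty$ metric $g'$ on $M$, and a H\"older continuous map $Z:SM\to TM$ that preserves foot points. The associated \emph{stable diffusion} is the operator $\LL$ on $SM$ that acts on the leaf $\M\times\{\xi\}$ as
\[
L_\xi=\Delta_{g'}+Z_\xi,\qquad Z_\xi=Z(\cdot,\xi).
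\]
We call $\LL$ \emph{smooth} if $Z$ is $C^\infty$ on the manifold $SM$. A \emph{test function} is a continuous function on $SM$ whose leafwise derivatives of all orders exist and are continuous. A probability measure $\m$ is \emph{$\LL$-harmonic} if $\int\LL\varphi\,d\m=0$ for all test functions $\varphi$ (\cite{Ga}). The function $(x,\xi)\mapsto L_\xi b_\xi(x)$ descends to a function $\LL b$ on $SM$. Following Hamenst\"adt (\cite{Ha}), we say that $\LL$ has \emph{positive escape} if
\[
\int \LL b\,d\m>0\quad\text{for every $\LL$-harmonic measure }\m .
\]
In other words, the paths in $\M\times\{\xi\}$ move away from $\xi$ at a positive speed.

The basic example is the leafwise Laplacian $\Delta^s$, for which $g'=g$ and $Z=0$. Its harmonic measure is in the Liouville class exactly when the hitting measures of Brownian motion on $\partial\M$ are in the class of the visual measures. Sullivan's conjecture (\cite{Su}) asserts that, in any dimension, this happens only for locally symmetric spaces. For surfaces it was proved by Katok (\cite{K88}) and Ledrappier (\cite{L87}, see also \cite{L90}). The companion conjecture of Katok concerns the measure of maximal entropy. It was proved for surfaces in \cite{K82}, and for higher dimensions in the recent preprint \cite{OAI}.

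Ledrappier and Shu (\cite{LS1,LS2}) placed $\Delta^s$ in the family $\LL_\rho=\Delta^s+\rho\X$ of smooth stable diffusions. Let $V$ be the volume entropy of $g$. For $\rho<V$, the operator $\LL_\rho$ has positive escape and a unique harmonic measure $\m_\rho$ (\cite{Ha}). For $\rho\le0$, positive escape is immediate from the convexity of $b_\xi$. The main theorem of \cite{LS1} is that $\m_\rho\to\m_L$ as $\rho\to-\infty$. One can then ask Sullivan's question for each member of the family. The classical proofs for $\rho=0$ rest on the conformal invariance of Brownian motion, which gives the harmonic measure explicitly. Once there is a drift, each leaf carries its own operator and no such formula is available. Our result answers the question on surfaces, for every smooth drift.

\begin{theo}\label{main}
Let $(M,g)$ be a closed connected $C^\infty$ surface whose curvature is negative and not constant. Let $\LL$ be a smooth stable diffusion of positive escape. Then every $\LL$-harmonic measure is singular with respect to $\m_L$.
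\end{theo}

In constant curvature $\m_L$ is harmonic for all the operators $\LL_\rho$. So we obtain:

\begin{cor}
Let $(M,g)$ be a closed connected negatively curved $C^\infty$ surface. If the curvature is constant, then $\m_\rho=\m_L$ for every $\rho<V$. Otherwise $\m_\rho\perp\m_L$ for every $\rho<V$.
\end{cor}

Smoothness of the drift is essential: for every $g$, the measure $\m_L$ is harmonic for some H\"older stable diffusion of positive escape (Remark \ref{holder}). The theorem is confined to surfaces. It does not settle Sullivan's conjecture in higher dimensions, with or without drift.

The idea of the proof is to count solutions of the adjoint equation along a closed geodesic $\g$. Let $\lambda(\g)$ be the logarithm of the expanding eigenvalue of its Poincar\'e map. Let $\ell(\g)$ be the length of its free homotopy class for the hyperbolic metric conformal to $g'$. Translation by $\g$ acts on the solutions as a compact operator. Whatever the drift, its $j$-th eigenvalue is, on average, at most about $e^{-j\ell(\g)}$ (Proposition \ref{few}). On the other hand, if some harmonic measure is not singular, then the $j$-th eigenvalue is at least $e^{-j\lambda(\g)}$ in modulus (Proposition \ref{many}). The reason is that the affine parameter of a horocycle depends less regularly on its center than the horocycle itself does. We conclude that
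\begin{equation}\label{key}
\ell(\g)\le\lambda(\g)\quad\text{for all }\g\in G\setminus\{e\},
\end{equation}
and this is impossible in nonconstant curvature.

Several ideas come from elsewhere. A comparison of dimensions underlies the recent singularity theorems for random walks of Kosenko--Tiozzo (\cite{KT}) and Bogachev (\cite{Bo}); see also B\'enard (\cite{Be}). Algebraic relations between the jets of stable leaves and of densities on them are central in \cite{OAI}. The use of the non-smooth part of a stable object is in the spirit of Tsujii--Zhang (\cite{TZ}). The proof of Proposition \ref{few} adapts the determinant method of Li--Wang (\cite{LW}) to a weight that degenerates at the boundary. We use no result of these papers. We do use the rigidity theorem of Hurder--Katok (\cite{HK}) and Ghys (\cite{Gh}).

Section 2 relates absolutely continuous harmonic measures to affine parameters, and describes the irregularity of the latter. In Section 3 we construct the compact operator, deduce Theorem \ref{main} from the two propositions, and prove the first one. Section 4 contains the proof of the second.

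\section{Harmonic measure and affine parameter}

Fix a smooth stable diffusion $\LL$ of positive escape. Passing to a double cover, we assume that $M$ is oriented. Multiplying $\LL$ by a smooth positive function on $M$ preserves both positive escape and the classes of the harmonic measures. So, by uniformization, we assume that $g'$ has curvature $-1$. From now on $\nabla$, $\Div$, norms of tensors and the area $dA$ refer to $g'$. Geodesics, horocycles and the distance $d$ refer to $g$. The adjoint of $L_\xi$ is
\[
L_\xi^*k=\Div(\nabla k-kZ_\xi).
\]
Its coefficients have uniformly bounded derivatives, so nonnegative solutions of $L_\xi^*k=0$ on $\M$ satisfy the Harnack inequality $|\nabla k|\le Ck$. The letter $C$ denotes constants that may change from line to line. The constant $\s>0$ is chosen small enough for each of its finitely many uses.

We first recall some standard facts. Let $B(x,\xi)\ge\s$ be the curvature at $x$ of the horocycle centered at $\xi$; it is H\"older continuous on $SM$. Let $\nu_x$ be the visual measure at $x$, and put $P_\xi(x)=\frac{d\nu_x}{d\nu_o}(\xi)$. The leafwise form $d\log P_\xi$ is $G$-invariant and H\"older continuous, its leafwise derivatives are continuous, and
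\[
\X\log P_\xi=B .
\]
Thus $P_\xi\X$ is divergence free for $g$. Its contraction with the area form of $g$ is then $dp_\xi$, for a function $p_\xi$ with $p_\xi(o)=0$. This function is constant on the geodesics that end at $\xi$, the map $(p_\xi,b_\xi):\M\to\R^2$ is a diffeomorphism, and
\begin{equation}\label{dp}
|\nabla p_\xi|+|\nabla^2p_\xi|\le CP_\xi .
\end{equation}
The lift of $\m_L$ is $dp_\xi\,db_\xi\,d\nu(\xi)$, where $\nu$ is a multiple of $\nu_o$. The nonconstant affine functions of $p_\xi$ are the \emph{affine parameters} at $\xi$. The action of $G$ sends affine parameters to affine parameters.

\begin{remark}\label{holder}
Let $Y$ be the leafwise $g$-gradient of $\log P_\xi$. The measure $\m_L$ is harmonic for $\Delta^s+Y-\X$, and this operator sends $b_\xi$ to $B-B+1=1$. So Theorem \ref{main} fails for H\"older drifts.
\end{remark}

The next lemma is a familiar use of the Hahn--Banach theorem (compare \cite{DK}).

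\begin{lem}\label{lyap}
There is a test function $\varphi$ such that $\beta_\xi=b_\xi+\varphi(\cdot,\xi)$ satisfies
\begin{equation}\label{super}
L_\xi e^{-t\beta_\xi}\le-C^{-1}t\,e^{-t\beta_\xi}\qquad\text{for all $\xi$ and }0<t\le\s .
\end{equation}
\end{lem}

\begin{proof}
Suppose that no function $\LL b+\LL\varphi$ is everywhere positive. Separating this affine space from the open cone of positive functions in $C(SM)$, we get a harmonic measure $\m$ with $\int\LL b\,d\m\le0$. This contradicts positive escape. So we can choose $\varphi$ with $L_\xi\beta_\xi\ge C^{-1}$. Since $|\nabla\beta_\xi|$ is bounded, \eqref{super} follows for small $\s$.
\end{proof}

A \emph{box} for $\xi$ is a set $\{|p_\xi|\le R,\ b_\xi\ge-R\}$. On a box, $P_\xi=O(e^{-\s b_\xi})$. A smooth function $f$ on $\M$ is \emph{admissible for $\xi$, with boundary value $\zeta$}, if it is supported in such a box, $\zeta\in C_c^\infty(-R,R)$, and $f-\zeta(p_\xi)$ and its first two derivatives are $O(e^{-\s b_\xi})$ on the box. In that case $L_\xi f=O(e^{-\s b_\xi})$ by \eqref{dp}. Fix a smooth function $\vartheta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The functions $\zeta(p_\xi)\vartheta(b_\xi-t)$ are admissible.

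\begin{prop}\label{density}
Suppose that some $\LL$-harmonic measure is not singular with respect to $\m_L$. Then there are constants $c,C>0$ and, for every $\xi\in\partial\M$, a solution $k_\xi$ of $L_\xi^*k_\xi=0$ on $\M$ such that
\begin{equation}\label{bounds}
C^{-1}P_\xi\le k_\xi\le CP_\xi
\end{equation}
and, for every $f$ admissible for $\xi$ with boundary value $\zeta$,
\begin{equation}\label{flux}
\int k_\xi\,L_\xi f\,dA=c\int_\R\zeta .
\end{equation}
\end{prop}

\begin{proof}
By disintegration and elliptic regularity, a harmonic measure lifts to a measure $k_\xi(x)\,dA(x)\,d\nu'(\xi)$ with $k_\xi\ge0$ and $L_\xi^*k_\xi=0$. Conversely, $G$-invariant measures of this form are harmonic (\cite{Ga,Ha}). Taking the Lebesgue decomposition of $\nu'$, we get a harmonic probability measure $\m\ll\m_L$. Write its lift as $k_\xi\,dA\,d\nu$, and put $c=\int\LL b\,d\m>0$.

We first prove \eqref{flux} for almost every $\xi$. The set $\{(x,\xi):|p_\xi|\le R,\ t\le b_\xi\le t+1\}$ is the image under $\Phi_{-t}$ of a fixed compact set. Its projection to $SM$ therefore has bounded multiplicity, and its measure is bounded independently of $t$. Hence, for almost every $\xi$, the function $k_\xi e^{-\s b_\xi}$ is integrable on every box. If $f$ has boundary value zero, then $f\cdot(1-\vartheta(b_\xi-t))$ has compact support, and letting $t\to\infty$ gives $\int k_\xi L_\xi f\,dA=0$. So the left side of \eqref{flux} depends only on $\zeta$. Call it $J_\xi(\zeta)$.

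Compute it with $f=\zeta(p_\xi)\vartheta(b_\xi-t)$. For a continuous function $h$ on $\partial\M$, we get
\[
\int h(\xi)J_\xi(\zeta)\,d\nu=\iint h(\xi)\zeta(p_\xi)\big[\vartheta'(b_\xi-t)\LL b+\vartheta''(b_\xi-t)|\nabla b_\xi|^2\big]k_\xi\,dA\,d\nu+O(e^{-\s t}).
\]
Each function $h(\xi)\zeta(p_\xi)\vartheta^{(i)}(b_\xi-t)$, $i=1,2$, is the composition with $\Phi_t$ of a fixed continuous function of compact support. The geodesic flow is mixing for $\m_L$, and $\int\vartheta'=1$, $\int\vartheta''=0$. So the right side tends to $c\int h\,d\nu\int\zeta$ as $t\to\infty$. Letting $\zeta$ run through a countable dense set, we obtain \eqref{flux} for almost every $\xi$.

Fix such a $\xi$ and a point $x_0$, and drop the index $\xi$. Put
\[
\hat p=\frac{p-p(x_0)}{P(x_0)},\qquad\hat\beta=\beta-\beta(x_0)+1 .
\]
Along horocycles $|dP|\le C|dp|$, and $P$ decreases exponentially along geodesics leaving $\xi$. Hence $P/P(x_0)\le C(1+|\hat p|)e^{-\s\hat\beta}$ on $\{\hat\beta\ge0\}$. By \eqref{dp}, $|L\log(1+\hat p^2)|\le Ce^{-\s\hat\beta}$ on that set. By \eqref{super}, for a small constant $\delta>0$, the function
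\[
v=1-e^{-\s\hat\beta}-\delta\log(1+\hat p^2)
\]
satisfies $Lv\ge C^{-1}e^{-\s\hat\beta}$ on $\{v\ge0\}$. Moreover $v(x_0)=1-e^{-\s}>0$. Let $\Theta$ be a smooth convex function that vanishes exactly on $(-\infty,0]$. Then $f=\Theta(v)$ is admissible, $Lf\ge0$ everywhere, and $Lf\ge C^{-1}$ on a ball of fixed radius around $x_0$. The integral of its boundary value is $CP(x_0)$. So \eqref{flux} and the Harnack inequality give $k(x_0)\le CP(x_0)$, with $C$ independent of $x_0$ and $\xi$.

Next apply \eqref{flux} to $\zeta(\hat p)\vartheta(b-b(x_0))$, where $\zeta$ is fixed and $\int\zeta=1$. Split the integral at $b=b(x_0)+t$. Use the Harnack inequality on the bounded part and the upper bound just proved on the rest. This gives
\[
cP(x_0)\le C_t\,k(x_0)+Ce^{-\s t}P(x_0).
\]
A large fixed $t$ yields the lower bound in \eqref{bounds}.

Finally, any $\xi$ is a limit of points $\xi_i$ for which both conclusions hold. By elliptic estimates, a subsequence of $k_{\xi_i}$ converges to a solution $k_\xi$ that satisfies \eqref{bounds}. The upper bound gives uniform control of the tails in \eqref{flux} for $f=\zeta(p_{\xi_i})\vartheta(b_{\xi_i})$. So that identity passes to the limit, and as above it then holds for all admissible $f$.
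\end{proof}

We turn to the dependence of the affine parameters on $\xi$. The space $\mathcal G$ of oriented geodesics of $\M$ is a smooth surface with a $G$-invariant area form. The geodesics that end at $\xi$ form a smooth curve $S_\xi\subset\mathcal G$, on which $p_\xi$ is a coordinate. Those that start from a given point of $\partial\M$ form a smooth curve transverse to the curves $S_\xi$.

Let $\g\in G\setminus\{e\}$ have attracting point $\xi_0$, and let $\lambda=\lambda(\g)$ be the integral of $B$ over its closed geodesic. The axis of $\g$ is a hyperbolic fixed point in $\mathcal G$. By the smooth Birkhoff normal form (\cite{St}), there are $C^\infty$ coordinates $(q,y)$ around it, defined for $|q|,|y|<2r$, in which
\[
\g(q,y)=\big(qe^{-\Lambda(qy)},\,ye^{\Lambda(qy)}\big),\qquad\Lambda(t)=\lambda+t\Lambda_1(t)>0 .
\]
The number $\alpha(\g)=\Lambda_1(0)$ is, up to a nonzero factor, the first Birkhoff invariant of $\g$, that is, the period of the Anosov cocycle. If all these numbers vanish, the stable foliation is $C^\infty$ (\cite{HK}) and then the curvature is constant (\cite{Gh}). Thus:
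\begin{equation}\label{HKG}
\text{if the curvature is not constant, then $\alpha(\g)\ne0$ for some $\g$.}
\end{equation}

For $\xi$ in a small open interval $I$ around $\xi_0$, an arc of $S_\xi$ is a graph $q=F_\xi(y)$, $|y|\le r$, with $F_{\xi_0}=0$. Let $\pi_\xi(y)$ be the affine parameter on this graph with $\pi_\xi(0)=0$ and $\pi_\xi'(0)=1$. Both $F_\xi$ and $\pi_\xi$ depend continuously on $\xi$ in the $C^\infty$ topology. For $\tau=(\tau_1,\tau_2)$ near $0$ and $|w|\le r$, put
\begin{equation}\label{curve}
c_\tau(w)=\big(\tau_1F_\xi(\tau_1w)e^{-\Xi},\ we^{\Xi}\big),\qquad
\Xi=\tau_2\,wF_\xi(\tau_1w)\,\Lambda_1\big(\tau_1wF_\xi(\tau_1w)\big).
\end{equation}
Write $\e_n=e^{-n\lambda}$. Since $\g$ preserves $qy$, we have for large $n$
\begin{equation}\label{iterate}
c_{(\e_n,n\e_n)}(w)=\g^n\big(F_\xi(\e_nw),\,\e_nw\big).
\end{equation}
So this curve is an arc of $S_{\g^n\xi}$, and $\e_n^{-1}\pi_\xi(\e_nw)$ is an affine parameter on it.

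\begin{lem}\label{quadratic}
Suppose that $\alpha(\g)\neq0$. Let $\xi\in I\setminus\{\xi_0\}$ and $\xi_n=\g^n\xi$. Let $\mathsf c$ be the parametrization of $S_{\xi_0}$ by any affine parameter $t$, restricted to a compact interval. Then there is $\kappa\ne0$ with the following property. For large $n$, an arc of $S_{\xi_n}$ has a parametrization $\mathsf c_n=\mathsf c+O(\e_n)$, and some affine parameter at $\xi_n$ takes at $\mathsf c_n(t)$ the value
\[
t+\kappa\,n\e_n\,t^2+O(\e_n).
\]
Both estimates hold in every $C^m$ norm.
\end{lem}

\begin{proof}
Put $\kappa=-\alpha(\g)F_\xi(0)$. This is not zero, because $S_\xi$ is disjoint from $S_{\xi_0}$. On the curve \eqref{iterate} we have $q=O(\e_n)$ and $y=w-\kappa n\e_nw^2+O(\e_n)$. Its affine parameter is $w+O(\e_n)=y+\kappa n\e_ny^2+O(\e_n)$. Letting $n\to\infty$ shows that $y$ is an affine parameter on $S_{\xi_0}$. This proves the lemma for $t=y$ and $|t|\le r/2$. Applying a fixed power of $\g$ extends it to any compact interval. An affine change of $t$, followed by a renormalization of the parameter at $\xi_n$, multiplies $\kappa$ by a nonzero constant and adds an error $O(n^2\e_n^2)$.
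\end{proof}

Now let $\g$ be arbitrary again. Denote by $\mathcal A$ the algebra of functions on $I$ that are polynomials in finitely many of the numbers $F_\xi^{(i)}(0)$, $i\ge0$. The Taylor coefficients of $\pi_\xi$ are linearly independent over $\mathcal A$:

\begin{cor}\label{independent}
Suppose that the curvature is not constant. If $A_1,\dots,A_m\in\mathcal A$ and $\sum_jA_j(\xi)\pi_\xi^{(j)}(0)=0$ on an open set $I'\subset I$, then all the $A_j$ vanish on $I'$.
\end{cor}

\begin{proof}
By \eqref{HKG} and conjugation, the attracting points of elements with $\alpha\neq0$ are dense in $\partial\M$. Let $\xi\in I'$ be one of them. Apply Lemma \ref{quadratic} to the corresponding element with $t=\pi_\xi$, and read the result in the coordinates attached to $\g$. We get points $\xi_n\to\xi$ and nonzero numbers $t_n\to0$ such that, in every $C^m$ norm near $0$,
\[
F_{\xi_n}=F_\xi+o(t_n),\qquad\pi_{\xi_n}=\pi_\xi+t_n\pi_\xi^2+o(t_n).
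\]
For $l\ge1$ put $R_l(\xi)=\sum_jA_j(\xi)\,(\pi_\xi^l)^{(j)}(0)$. Then
\[
R_l(\xi_n)-R_l(\xi)=l\,t_nR_{l+1}(\xi)+o(t_n).
\]
So if $R_l$ vanishes on $I'$, then $R_{l+1}$ vanishes on a dense subset of $I'$, hence on $I'$. By induction all the $R_l$ vanish there. The matrix $\big((\pi_\xi^l)^{(j)}(0)\big)_{1\le j,l\le m}$ is triangular with diagonal entries $l!$, and the corollary follows.
\end{proof}

\section{Multipliers of closed geodesics}

For the rest of the paper we assume that some $\LL$-harmonic measure is not singular, so that Proposition \ref{density} applies.

Fix $\g\in G\setminus\{e\}$, and keep the notation $\xi_0,\lambda,I,(q,y)$ of Section 2. We omit the index $\xi_0$ from $L,P,b,\beta$. We have $P\circ\g=e^\lambda P$. The solutions of $L^*k=0$ that satisfy \eqref{bounds} form a nonempty compact convex set, which is preserved by $k\mapsto e^{-\lambda}k\circ\g$. Let $k$ be a fixed point, and put
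\[
\chi=e^{-\s\beta},\qquad a=k\chi,\qquad J=\nabla k-kZ_{\xi_0}.
\]
Then $a\circ\g=c_0a$ for a constant $c_0>0$, and $|J|\le Ck$. Since $\Div J=0$,
\begin{equation}\label{identities}
L^*(ku)=\Div(k\nabla u)+J\cdot\nabla u,\qquad\Div(k\nabla\chi-\chi J)=kL\chi .
\end{equation}

Represent $(\M,g')$ as the strip $\R\times(0,\pi)$ with the metric $(ds^2+d\theta^2)/\sin^2\theta$, in such a way that $\g(s,\theta)=(s+\ell,\theta)$, where $\ell=\ell(\g)$. Put $D_t=\{s<t\}$ and $D=D_0$. As $t\to-\infty$, these sets shrink to the repelling point of $\g$. We choose the origin of $s$ so that every $x\in D$ has $b(x)\ge2$ and lies on a geodesic $(0,y(x))\in S_{\xi_0}$ with $|y(x)|\le r/2$. Thus $D$ is contained in a box, and $\int_Da\,dA<\infty$. We shrink $I$ so that it misses the closure of $D$.

Write $L^2(a)$ and $H^1(a)$ for the Lebesgue and Sobolev spaces of the measure $a\,dA$ on $\M$, and put $\HH=L^2(D,a\,dA)$. The bilinear form $-\int\chi\,u'\,L^*(ku)\,dA$ is bounded on $H^1(a)$. It is coercive by \eqref{super}, because \eqref{identities} gives
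\[
-\int\chi\,u\,L^*(ku)\,dA=\int a|\nabla u|^2dA-\frac12\int ku^2L\chi\,dA .
\]
By the Lax--Milgram theorem, for a vector field $Y$ and a function $h$ in $L^2(a)$, the equation
\[
L^*(ku)=\Div(kY)+kh
\]
has a unique solution $u=\mathcal R(Y,h)$ in $H^1(a)$, and the operator $\mathcal R$ is bounded.

Let $\psi$ be a smooth function of $s$, equal to $1$ for $s\le-\ell/2$ and to $0$ for $s\ge-\ell/4$. For $u\in\HH$ and a bounded vector field $W$ on $D$, define elements of $\HH$ by
\[
Tu=\mathcal R\big(2u\nabla\psi,\,-uL\psi\big)\circ\g^{-1},\qquad
E_Wu=\mathcal R\big(u\psi W,\,-u\,W\cdot\nabla\psi\big)\circ\g^{-1}.
\]
The operator $E_W$ depends linearly on $W$, and $\|E_W\|\le C\sup_D|W|$.

\begin{lem}\label{operator}
With this notation, the following hold.
\begin{itemize}
\item[i)] The operator $T$ is compact on $\HH$. Every $u$ in its range belongs to $H^1(D,a\,dA)$ and satisfies $L^*(ku)=0$ in $D$.
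\item[ii)] If $u\in H^1(D,a\,dA)$ and $L_\xi^*(ku)=0$ in $D$, then $u\circ\g^{-1}=(T+E_W)u$ on $D$, where $W=Z_\xi-Z_{\xi_0}$.
\end{itemize}
\end{lem}

\begin{proof}
On the band $-\ell\le s\le0$ we have $|\nabla\psi|+|L\psi|\le C\sin\theta\le Ce^{-\s b}$. So the data that define $Tu$ are bounded by $C\|u\|_\HH$ in $L^2(k\chi_1)$, where $\chi_1=\chi+e^{-\s\beta/2}$. By \eqref{super}, the Lax--Milgram argument also works with $\chi_1$ in place of $\chi$. It gives the same solution, since $H^1(k\chi_1)\subset H^1(a)$. The ratio $\chi/\chi_1$ tends to zero at infinity in $D$, so the restriction $H^1(k\chi_1)\to\HH$ is compact by Rellich's theorem. As the data vanish on $\g^{-1}D$, this proves i).

In ii) we have $L^*(ku)=\Div(kuW)$, and therefore
\[
L^*(k\psi u)=\Div\big(ku(2\nabla\psi+\psi W)\big)-ku\,(L\psi+W\cdot\nabla\psi).
\]
Now use the uniqueness of the solution in $H^1(a)$, and the fact that $\psi=1$ on $\g^{-1}D$.
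\end{proof}

We call the nonzero eigenvalues of $T$ the \emph{multipliers} of $\g$. By ii), $T1=1$. Remove one copy of the eigenvalue $1$, and list the others, with algebraic multiplicities, as $\mu_1,\mu_2,\dots$ with $|\mu_1|\ge|\mu_2|\ge\cdots$. Theorem \ref{main} rests on two opposite estimates for this sequence.

\begin{prop}\label{few}
If $\g$ has infinitely many multipliers, then
\[
\limsup_{n\to\infty}\ \frac{2}{n^2}\sum_{j=1}^n\log\frac1{|\mu_j|}\ \ge\ \ell(\g).
\]
\end{prop}

\begin{prop}\label{many}
Suppose that the curvature is not constant. Then for every $m\geq0$, the numbers $1,e^{-\lambda},\dots,e^{-m\lambda}$ have total algebraic multiplicity at least $m+1$ as eigenvalues of $T$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the curvature is not constant and that some harmonic measure is not singular. By Proposition \ref{many}, every $\g$ has infinitely many multipliers, and $|\mu_j|\ge e^{-j\lambda(\g)}$ for all $j$. Proposition \ref{few} then gives \eqref{key}.

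Let $P'_\xi$ be the Poisson kernel of $g'$, and put $B'=\X\log P'_\xi$. This is a H\"older function on $SM$ whose periods are the numbers $\ell(\g)$. These lengths have exponential growth rate one, so $-B'$ has pressure zero. The function $-B$ also has pressure zero, and $\m_L$ is its equilibrium state (\cite{BR}). By \eqref{key} and the density of periodic measures, $\int B'\,d\m_L\le\int B\,d\m_L$. Hence $\m_L$ is the equilibrium state of $-B'$ as well. Two H\"older potentials with the same pressure and the same equilibrium state are cohomologous, so $B-B'=\X v$ for a H\"older function $v$ on $SM$. In particular $\ell(\g)=\lambda(\g)$ for all $\g$.

The function $\log(P_\xi/P'_\xi)-v(\cdot,\xi)$ is uniformly continuous on $\M$ and constant on each geodesic that ends at $\xi$. These geodesics are mutually asymptotic, so the function is constant.

By \eqref{HKG}, we can choose $\g$ with $\alpha(\g)\neq0$. Let $\xi_0$ and $\xi_n$ be as in Lemma \ref{quadratic}. Use the upper half plane model of $g'$ in which $\g(z)=e^{\ell}z$. Then $z(\xi_0)=\infty$, and $|z(\xi_n)|$ is a constant multiple of $e^{n\ell}=\e_n^{-1}$. Let $\eta$ range over a compact arc of $\partial\M\setminus\{\xi_0\}$, and let $n$ be large. As $x\to\eta$, the angle between $\X(x,\xi_n)$ and $\X(x,\xi_0)$ tends to zero, and so does $v(x,\xi_n)-v(x,\xi_0)$. Regard the affine parameters as functions of the starting point $\eta$ of the geodesic. Integrating $dp_{\xi_n}$ along horocyclic arcs centered at $\xi_0$ that tend to the boundary, we find
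\[
\frac{dp_{\xi_n}}{dp_{\xi_0}}(\eta)=\lim_{x\to\eta}\frac{P_{\xi_n}(x)}{P_{\xi_0}(x)}=\frac{C_n}{|z(\eta)-z(\xi_n)|^2}=C_n'\big(1+O(\e_n)\big),
\]
where $C_n$ and $C_n'$ do not depend on $\eta$. Let $\eta_i$ be the point with $p_{\xi_0}(\eta_i)=i$, for $i=0,1,2$. It follows that
\[
\frac{p_{\xi_n}(\eta_2)-p_{\xi_n}(\eta_0)}{p_{\xi_n}(\eta_1)-p_{\xi_n}(\eta_0)}=2+O(\e_n).
\]

Now apply Lemma \ref{quadratic} with $t=p_{\xi_0}$. The geodesics that start from $\eta_i$ form a smooth curve transverse to $S_{\xi_0}$. So the geodesic from $\eta_i$ to $\xi_n$ is $\mathsf c_n(i+O(\e_n))$, and the same ratio equals $2+2\kappa n\e_n+O(\e_n)$. Since $\kappa\ne0$, this is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{few}}
Choose a large $n$ with $|\mu_{n+1}|<|\mu_n|<1$. Let $\mathcal E\subset\HH$ be the real spectral subspace of $T$ for the eigenvalues of modulus at least $|\mu_n|$. It has dimension $n+1$ and contains the constants. By Lemma \ref{operator}, its elements solve $L^*(ku)=0$ in $D$, and $Tu=u\circ\g^{-1}$ on $\mathcal E$. The rule $u\circ\g=T^{-1}u$ extends them to solutions on $\M$ that belong to $H^1(D_s,a\,dA)$ for all $s$. Consider the energy
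\[
Q_s(u)=\int_{D_s}a|\nabla u|^2\,dA .
\]
It is a positive definite quadratic form on $\mathcal E/\R$, and $Q_{s+\ell}(u)=c_0Q_s(T^{-1}u)$. Hence, in any fixed basis of $\mathcal E/\R$,
\begin{equation}\label{det}
\log\det Q_\ell-\log\det Q_0=n\log c_0+2\sum_{j=1}^n\log\frac1{|\mu_j|}.
\end{equation}
We shall bound the left side from below.

For fixed $s$, write $\|\cdot\|$ for the norm of $L^2((0,\pi),a(s,\theta)\,d\theta)$. The form $Q_s$ is absolutely continuous in $s$. By conformal invariance of the energy, its derivative is
\[
Q_s'(u)=\|\partial_su\|^2+\|\partial_\theta u\|^2 .
\]
By \eqref{identities} and \eqref{super}, for $u\in\mathcal E$,
\[
\Div\Big(au\nabla u+\tfrac12u^2(\chi J-k\nabla\chi)\Big)=a|\nabla u|^2-\tfrac12ku^2L\chi\ \ge\ a|\nabla u|^2 .
\]
This vector field and its divergence are integrable on each $D_s$, and $g'$ is complete. So the divergence theorem applies with no term at infinity. It gives, for almost every $s$ and all $u\in\mathcal E$,
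\begin{equation}\label{green}
Q_s(u)\le\|u\|\,\|\partial_su\|+C\int_0^\pi\frac{au^2}{\sin\theta}\,d\theta .
\end{equation}

\begin{lem}\label{sample}
For every small $\delta>0$ and every integer $N\ge N_\delta$, there is a set $\Sigma\subset(0,\pi)$ of at most $(1+2\sqrt\delta)N+3$ points with the following property. For almost every $s\in[0,\ell]$, if $u\in\mathcal E$ vanishes on $\{s\}\times\Sigma$, then
\[
Q_s(u)\le\frac{1+C\sqrt\delta}{2N}\,Q_s'(u).
\]
The constants $C$ and $N_\delta$ do not depend on $n$, and $C$ does not depend on $\delta$.
\end{lem}

\begin{proof}
We use two properties of the weight. First, $|\partial_\theta\log a|\le C/\sin\theta$ by the Harnack inequality. Second, for $s\in[0,\ell]$ the segments $\{s\}\times(0,\pi/2]$ are geodesic rays of $g'$. They start in a compact set and end in a compact subset of $\partial\M\setminus\{\xi_0\}$. So each stays within a bounded distance of a $g$-geodesic leaving $\xi_0$, along which $Pe^{-\s b}$ decreases exponentially. By \eqref{bounds}, there is $\s'>0$ with $a(s,\theta')\le C(\theta'/\theta)^{\s'}a(s,\theta)$ for $0<\theta'\le\theta\le\pi/2$. Therefore $\int_0^\theta a(s,\theta')\,d\theta'/\theta'\le Ca(s,\theta)$.

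Suppose that $u(s,\theta_1)=0$ with $\theta_1\le\pi/2$. Writing $u^2$ as the integral of its derivative from $\theta_1$ and using Fubini's theorem, we get
\begin{equation}\label{hardy}
\int_0^{\theta_1}\frac{au^2}{\theta}\,d\theta\le C\int_0^{\theta_1}a\,|u|\,|\partial_\theta u|\,d\theta .
\end{equation}
The same holds near $\theta=\pi$.

Divide $[\delta,\pi-\delta]$ into $N$ equal intervals. Divide each of $(0,\delta]$ and $[\pi-\delta,\pi)$ into $\lceil\sqrt\delta N\rceil$ equal intervals, which have length at most $\sqrt\delta/N$. Let $\Sigma$ be the set of all the endpoints in $(0,\pi)$, and let $u$ vanish on $\{s\}\times\Sigma$. We use the indices ``mid'' and ``end'' for norms on $[\delta,\pi-\delta]$ and on its complement.

On each middle interval, $a$ varies by a factor at most $1+C_\delta/N$. On each end interval, except the two extreme ones, it varies by a bounded factor. Use Wirtinger's inequality on all these intervals, and \eqref{hardy} on the two extreme ones. This gives
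\[
\|u\|_{\rm mid}\le\frac{1+C_\delta/N}{N}\,\|\partial_\theta u\|_{\rm mid},\qquad
\|u\|_{\rm end}\le\frac{C\sqrt\delta}{N}\,\|\partial_\theta u\|_{\rm end}.
\]
Using \eqref{hardy} once more, with $\theta_1=\delta$, we obtain
\[
\int_0^\pi\frac{au^2}{\sin\theta}\,d\theta\le\Big(\frac{C\sqrt\delta}{N}+\frac{C_\delta}{N^2}\Big)\|\partial_\theta u\|^2 .
\]
Insert these bounds into \eqref{green}, and use $2\|\partial_\theta u\|\,\|\partial_su\|\le Q_s'(u)$.
\end{proof}

Let $0\le e_1(s)\le\dots\le e_n(s)$ be the eigenvalues of $Q_s'$ relative to $Q_s$. By Lemma \ref{sample} and the min-max principle, $e_j(s)\ge2N/(1+C\sqrt\delta)$ whenever $N\ge N_\delta$ and $j>(1+2\sqrt\delta)N+3$. Hence $e_j(s)\ge2(1-C\sqrt\delta)j-C_\delta$ for all $j$. So, for almost every $s\in[0,\ell]$,
\[
\frac{d}{ds}\log\det Q_s=\sum_{j=1}^ne_j(s)\ge(1-C\sqrt\delta)\,n^2-C_\delta\,n .
\]
Integrate over $[0,\ell]$ and compare with \eqref{det}. Letting $n\to\infty$ and then $\delta\to0$ proves Proposition \ref{few}. \qed

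\section{The proof of Proposition \ref{many}}

We keep the notation of Section 3. For $\xi\in I$, put $\xi_n=\g^n\xi$, and define on $D$
\[
u_n=\frac{k_\xi}{k}\circ\g^{-n},\qquad W_n=Z_{\xi_n}-Z_{\xi_0}.
\]
The plan is to expand $u_n$ as $n\to\infty$, and to recover the Taylor coefficients of $\pi_\xi$ from this expansion through \eqref{flux}.

Along the geodesics from $\xi_0$ that enter $D$, the angle between $\X(x,\xi)$ and $\X(x,\xi_0)$ decreases exponentially in $b(x)$. Since $B$ is H\"older continuous, so does the derivative of $\log(P_\xi/P)$ along these geodesics. Hence $P_\xi/P$ is bounded on $D$. By \eqref{bounds} and the Harnack inequality, $u_n$ and $\nabla u_n$ are bounded on $D$, uniformly in $n$. Moreover $ku_n=e^{n\lambda}k_\xi\circ\g^{-n}$ is annihilated by $L_{\xi_n}^*$. So Lemma \ref{operator} gives
\begin{equation}\label{recurrence}
u_{n+1}=(T+E_{W_n})\,u_n,\qquad\sup_n\|u_n\|_\HH<\infty .
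\end{equation}

Consider a sequence $v_n(\xi)$ in a Banach space, defined for each $\xi\in I$ and all large $n$. We say that it has an \emph{$\mathcal A$-expansion} if, for each $\xi$,
\[
v_n(\xi)\sim\sum_{j\ge0}e^{-j\lambda n}\,V_j(n,\xi),
\]
where each $V_j$ is a finite sum of terms $n^iA(\xi)v$, with $A\in\mathcal A$ and $v$ a vector independent of $\xi$. Here and below, $\sim$ means that, for every $K$, a sufficiently long partial sum approximates the sequence up to $O(e^{-Kn})$. No uniformity in $\xi$ is required. Sums and bounded bilinear operations preserve $\mathcal A$-expansions. The following lemma is the place where the smoothness of $Z$ on $SM$ is needed.

\begin{lem}\label{expansion}
The following hold.
\begin{itemize}
\item[i)] The sequence $W_n$ has an $\mathcal A$-expansion in $L^\infty(D)$, with no term $j=0$.
\item[ii)] There are a nonzero function $\zeta\ge0$ in $C_c^\infty(0,r)$ and a sequence $\phi_n(\xi)$ with an $\mathcal A$-expansion in $\HH$ such that, for large $n$,
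\[
\langle u_n,\phi_n\rangle_\HH=c(\xi)\int\zeta(w)\,\pi_\xi'(\e_nw)\,dw,
\]
where $c(\xi)>0$ does not depend on $n$.
\end{itemize}
\end{lem}

\begin{proof}
We use the standard bounds for the distance function of $\M$. On $\{d(x,x')\ge1\}$, its derivatives of each positive order are bounded. Those taken at least once in $x$ and at least once in $x'$ are $O(e^{-\s d(x,x')})$. For the mixed second derivative this is the exponential growth of Jacobi fields, and for higher derivatives it follows by interpolation.

Parametrize the horocycle $\{b=0\}$ by arclength $h$. A geodesic close to the arc $\{(0,w):|w|\le r\}$ of $S_{\xi_0}$ is determined by the point $h$ where it enters the horoball and the cosine $\omega$ of its angle with the horocycle. The pair $(h,\omega)$ is a smooth coordinate system on $\mathcal G$ near this arc. By the first variation formula, the geodesic $c_\tau(w)$ of \eqref{curve} passes through $x\in D$ if and only if
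\begin{equation}\label{implicit}
\partial_hd\big(x,h(c_\tau(w))\big)=\omega(c_\tau(w)).
\end{equation}
For $\tau=0$ the right side vanishes, and the solution is $w=y(x)$. At this solution $\partial_h^2d$ is the sum of the curvatures of a circle and of the horocycle, so it is at least $\s$.

The implicit function theorem now gives a solution $w(x,\tau)$ of \eqref{implicit}, for $x\in D$ and $\tau$ in a neighborhood of $0$ that does not depend on $x$. Its derivatives of each order are bounded. Those that involve $x$ are $O(e^{-\s b(x)})$, since each of their terms contains a mixed derivative of $d$. The direction at $x$ of the geodesic $c_\tau(w(x,\tau))$ is minus the $g$-gradient in $x$ of $d(x,h)$, evaluated at the entry point. So this direction also has bounded derivatives in $\tau$.

The parameter $\xi$ enters \eqref{curve} only through $F_\xi(\tau_1w)$. By the chain rule, the Taylor coefficients at $\tau=0$ of $w(x,\tau)$ and of the direction are polynomials in the numbers $F_\xi^{(i)}(0)$. The coefficients of these polynomials are functions of $x$ that do not depend on $\xi$ and obey the same bounds. For $\tau=(\e_n,n\e_n)$, the direction is $\X(x,\xi_n)$ by \eqref{iterate}. As $Z$ is smooth on $SM$, Taylor's formula gives i).

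For ii), choose $r_1>0$ small and $t_1$ large, so that $\{|y(x)|\le2r_1,\ b(x)\ge t_1\}\subset D_{-1}$. Take a nonzero $\zeta\ge0$ in $C_c^\infty(0,r_1)$. Put
\[
f_n(x)=\zeta\big(w(x,(\e_n,n\e_n))\big)\,\vartheta\big(b(x)-t_1\big)\quad\text{on }D,
\]
and $f_n=0$ elsewhere. For large $n$ this function is smooth and supported in $D_{-1}$. Outside a compact set it is constant along the geodesics $c_{(\e_n,n\e_n)}(w)$ near their starting points, with value $\zeta(w)$. So it is admissible for $\xi_n$, and $f_n\circ\g^n$ is admissible for $\xi$. By \eqref{iterate}, the boundary value of $f_n\circ\g^n$ on the geodesic $(F_\xi(y),y)$ is $\zeta(y/\e_n)$. Since $p_\xi$ is an affine function of $\pi_\xi$, formula \eqref{flux} gives
\[
\int ku_n\,L_{\xi_n}f_n\,dA=e^{n\lambda}\int k_\xi\,L_\xi(f_n\circ\g^n)\,dA=c(\xi)\int\zeta(w)\,\pi_\xi'(\e_nw)\,dw .
\]
By i) and the bounds on $w(x,\tau)$, the sequence $e^{\s b}L_{\xi_n}f_n$ has an $\mathcal A$-expansion in $L^\infty(D)$. Hence $\phi_n=\chi^{-1}L_{\xi_n}f_n$ has one in $L^\infty(D)$, and so in $\HH$. The left side above is $\langle u_n,\phi_n\rangle_\HH$.
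\end{proof}

Let $d_m$ be the total algebraic multiplicity of $1,e^{-\lambda},\dots,e^{-m\lambda}$ as eigenvalues of $T$. The next lemma says that the corresponding terms of $u_n$ depend on only $d_m$ parameters, with coefficients in $\mathcal A$.

\begin{lem}\label{levinson}
For each $\xi\in I$ there is an expansion $u_n\sim\sum_\mu\mu^nU_\mu(n)$ in the complexification of $\HH$. Here the $U_\mu$ are polynomials, and the numbers $\mu\neq0$ accumulate only at $0$. For every $m\ge0$ there are real numbers $h_1(\xi),\dots,h_{d_m}(\xi)$ such that
\[
U_{e^{-j\lambda}}(n)=\sum_{i=1}^{d_m}h_i(\xi)\,U_{j,i}(n,\xi),\qquad0\le j\le m,
\]
where each $U_{j,i}$ is a finite sum of terms $n^lA(\xi)v$, with $A\in\mathcal A$ and $v\in\HH$ independent of $\xi$.
\end{lem}

\begin{proof}
For $\mu\ne0$, let $\mathcal D_\mu$ be the operator $U(n)\mapsto\mu U(n+1)-TU(n)$ on vector valued polynomials. On the generalized eigenspace of $\mu$, the substitution $U(n)=(T/\mu)^n\widetilde U(n)$ turns it into $\mu$ times the difference operator. On the complementary spectral subspace it is invertible. So $\mathcal D_\mu$ is onto, and the dimension of its kernel is the algebraic multiplicity of $\mu$.

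Call a finite sum of terms $\mu^nU(n)$ an exponential polynomial. Suppose that $u_n$ is an exponential polynomial up to $O(e^{-Kn})$. This is true for $K=0$, by \eqref{recurrence}. By Lemma \ref{expansion} i), $E_{W_n}u_n$ is an exponential polynomial up to $O(e^{-(K+\lambda/2)n})$. Since the operators $\mathcal D_\mu$ are onto, we can subtract an exponential polynomial from $u_n$ and obtain a sequence $v_n$ with
\[
v_{n+1}=Tv_n+O(e^{-(K+\lambda/2)n}).
\]
Choose $K'\in(K+\lambda/4,K+\lambda/2)$ such that no eigenvalue of $T$ has modulus $e^{-K'}$. Split the space according to the parts of the spectrum inside and outside the circle of that radius. The inner component of $v_n$ is $O(e^{-K'n})$. The outer component $v_n'$ lies in a finite dimensional space, $T^{-n}v_n'$ converges to some $v$, and $v_n'=T^nv+O(e^{-K'n})$. So $u_n$ is an exponential polynomial up to $O(e^{-K'n})$. By induction, the expansion exists.

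The coefficients of such an expansion are unique. Since $u_n$ is real and bounded, $U_\mu$ is real for real $\mu$, and no term has $|\mu|>1$. Write $E_{W_n}\sim\sum_{l\ge1}e^{-l\lambda n}E_l(n,\xi)$, and abbreviate $U_j=U_{e^{-j\lambda}}$. Comparing the coefficients of $e^{-j\lambda n}$ in \eqref{recurrence}, we get
\[
\mathcal D_{e^{-j\lambda}}U_j=\sum_{l=1}^{j}E_l(n,\xi)\,U_{j-l}(n).
\]
Fix a linear right inverse of $\mathcal D_{e^{-j\lambda}}$ and a basis of its kernel. Neither depends on $\xi$. Then $U_j$ is the image of the right side under this inverse, plus a linear combination of the basis. Take the coefficients of that combination as new parameters $h_i(\xi)$. The lemma follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{many}]
By Lemma \ref{expansion} ii) and Taylor's formula,
\[
\langle u_n,\phi_n\rangle_\HH\sim c(\xi)\sum_{j\ge0}e^{-j\lambda n}\,\frac{\pi_\xi^{(j+1)}(0)}{j!}\int\zeta(w)\,w^j\,dw .
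\]
All the integrals are positive. We can also compute the coefficient of $e^{-j\lambda n}$ from Lemma \ref{levinson} and the $\mathcal A$-expansion of $\phi_n$. It is a polynomial in $n$ that involves only $U_0,\dots,U_j$. Comparing the constant terms, we obtain functions $A_{ji}\in\mathcal A$ such that
\[
\pi_\xi^{(j+1)}(0)=\sum_{i=1}^{d_m}A_{ji}(\xi)\,\frac{h_i(\xi)}{c(\xi)}\qquad\text{for }0\le j\le m\text{ and }\xi\in I .
\]

Suppose that $d_m\le m$. Then the matrix $(A_{ji}(\xi))$ has more rows than columns. Its entries are continuous, so there is an open interval $I'\subset I$ on which its rank is maximal and a fixed minor of that size does not vanish. By Cramer's rule there are $A_0,\dots,A_m\in\mathcal A$, not all zero on $I'$, with $\sum_jA_jA_{ji}=0$ on $I'$ for every $i$. (If the rank is zero, take $A_j=1$.) Thus
\[
\sum_{j=0}^mA_j(\xi)\,\pi_\xi^{(j+1)}(0)=0\quad\text{on }I' .
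\]
This contradicts Corollary \ref{independent}. Hence $d_m\ge m+1$.
\end{proof}

\end{document}
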